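\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Patterns in sparse difference sets]{Sum-product and characteristic polynomial patterns in sparse difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a set $E$ of integers has positive dimension, in a sense measured by residue classes, then there is $k \geq 1$ such that \emph{every} multiple of $k$ is a bounded sum of bounded products of elements of $E-E$. The set may have as few as $N^\alpha$ elements up to $N$, for any $\alpha>0$. This is an analogue for $\bZ$ of the Erd\H{o}s--Volkmann ring conjecture, and it produces characteristic polynomial patterns in matrices with entries in $E-E$. We also prove that a multiplicative semigroup generated by pairwise coprime integers is an additive basis of finite order if and only if it has polynomial growth. Both results come from an elementary theorem on long progressions in sums of products, combined with two exponential sum estimates of Bourgain.
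\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Bogolyubov \cite{Bog} says that if $E \subset \bZ$ has positive upper density, then $(E-E)+(E-E)$ contains a Bohr set. A Bohr set need not contain a non-trivial subgroup. Bj\"orklund and Fish \cite{BF} discovered that a subgroup does appear once multiplication is allowed: there is $k \geq 1$ with
\[
k \cdot \bZ \subset \big\{ xy - z^2 \, : \, x,y,z \in E-E \big\}.
\]
They deduced this from a theorem on characteristic polynomials in difference sets of matrices. Fish \cite{F} then showed that the products $xy$ suffice, with $k$ depending only on the density, and other forms and non-product sets have since been treated, for instance in \cite{BB, BuF, GL}. All of these results assume positive density. Goswami \cite{Go} obtained the same conclusion for the primes, using deep results on prime gaps.

Our aim is to show that the phenomenon is governed by dimension, and not by density. The relevant notion is a Frostman condition in which residue classes take the place of balls.

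\begin{definition}
Let $0<\alpha \leq 1$ and $C \geq 1$. A set $E \subset \bZ$ is \emph{$(\alpha,C)$-spread} if, for infinitely many $N$, there is a probability measure $\mu$ on $E$, supported in an interval of $N$ consecutive integers, such that
\begin{equation}
\label{spread}
\mu(a + q\bZ) \leq C q^{-\alpha}, \quad \textrm{for all $a \in \bZ$ and $1 \leq q \leq N$}.
\end{equation}
We say that $E$ has \emph{positive dimension} if it is $(\alpha,C)$-spread for some $\alpha$ and $C$.
\end{definition}

A set of upper Banach density greater than $\delta$ is $(1,2/\delta)$-spread. The integers whose base $g$ digits lie in a fixed set of $t \geq 2$ digits are $(\log t/\log g, t)$-spread, because the residue modulo $q$ determines the lowest $\lfloor \log_g q \rfloor$ digits once the others are known. The primes have positive dimension by the Brun--Titchmarsh inequality. In the last two examples, one may pass to any subset of positive relative upper density.

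For $D \subset \bZ$, let $R_s(D)$ be the set of sums of at most $s$ terms, each of which is a non-empty product of at most $s$ elements of $D$. Here is our main theorem.

\begin{theorem}
\label{main}
For all $0<\alpha \leq 1$ and $C \geq 1$, there are positive integers $s = s(\alpha)$ and $k = k(\alpha,C)$ such that
\[
k \cdot \bZ \subset R_s(E-E), \quad \textrm{for every $(\alpha,C)$-spread set $E \subset \bZ$}.
\]
\end{theorem}

Applying the theorem to the sets $R_t(E-E)$ themselves gives a dichotomy.

\begin{corollary}
\label{dichotomy}
For every $E \subset \bZ$, exactly one of the following holds: none of the sets $R_t(E-E)$ has positive dimension, or one of them contains a non-trivial subgroup of $\bZ$.
\end{corollary}

This is a counterpart for $\bZ$ of the ring conjecture of Erd\H{o}s and Volkmann \cite{EV}, proved by Edgar--Miller \cite{EM} and Bourgain \cite{B03}, according to which no Borel subring of $\bR$ has Hausdorff dimension strictly between $0$ and $1$.

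\begin{remark}
In contrast with the case of positive density, the number of variables must grow as $\alpha \to 0$. If $E$ consists of the integers with base $g$ digits in $\{0,1\}$, then $R_s(E-E)$ meets at most $3^{s^2 n}$ classes modulo $g^n$. It therefore contains no non-trivial subgroup when $g > 3^{s^2}$.
\end{remark}

Nor can \eqref{spread} be replaced by a bound on the number of elements. Let $v$ denote the $2$-adic valuation, fix $0<\epsilon<1$ and put
\begin{equation}
\label{example}
E_\epsilon = \big\{ n \geq 1 \, : \, n \leq 2^{v(n)/\epsilon} \big\}.
\end{equation}
This set has $\gg N^{1-\epsilon}$ elements up to $N$ and is closed under multiplication. Hence every element of $R_s(E_\epsilon-E_\epsilon)$ is a signed sum of at most $t = s2^s$ elements of $E_\epsilon$. Given $k$, put $\Lambda = \lceil 2/\epsilon \rceil$, take $i$ large, and choose $n \in k \cdot \bZ$ with $3n \equiv 2^{v(k)}$ modulo $2^{\Lambda^{i+t+1}}$. If $n$ were such a signed sum, then for some $i \leq j \leq i+t$ no summand would have valuation in $[\Lambda^j,\Lambda^{j+1})$. Modulo $2^{\Lambda^{j+1}}$, the integer $n$ would be congruent to some $n'$ with $|n'| \leq t2^{\Lambda^{j+1}/2}$. This forces $3n' = 2^{v(k)}$, which is impossible. So no $R_s(E_\epsilon-E_\epsilon)$ contains a non-trivial subgroup.

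Our first application concerns the patterns studied in \cite{BF}. For matrices with entries in a sparse difference set, all but boundedly many coefficients of the characteristic polynomial can be prescribed freely, up to a dilation which does not depend on the size of the matrices.

\begin{theorem}
\label{charpol}
For every $0<\alpha \leq 1$, there is an integer $w \geq 1$ with the following property. If $E \subset \bZ$ is $(\alpha,C)$-spread for some $C$, then there is $k \geq 1$ such that, for all $d \geq 2w$ and $a_w,\ldots,a_{d-w} \in \bZ$, the polynomial
\[
X^d + k^w a_{d-w} X^{d-w} + k^{w+1} a_{d-w-1} X^{d-w-1} + \ldots + k^{d-w} a_w X^w
\]
is the characteristic polynomial of a $d \times d$ matrix with entries in $E-E$. Moreover, every multiple of $k^d$ is the determinant of such a matrix.
\end{theorem}

A second application of the method is a Waring theorem for multiplicative semigroups, in which no subtraction is allowed.

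\begin{theorem}
\label{waring}
Let $S$ be the multiplicative semigroup, with $1$ included, generated by a set of pairwise coprime positive integers. The following are equivalent.
\begin{itemize}
\item[(a)] There is $\alpha > 0$ such that $|S \cap [1,x]| \geq x^\alpha$ for all large $x$.
\item[(b)] There is $h$ such that every positive integer is a sum of at most $h$ elements of $S$.
\end{itemize}
\end{theorem}

When the generators are the $d$-th powers of the primes, this is the Hilbert--Waring theorem. But one may equally take the $d$-th powers of an \emph{arbitrary} set of primes with at least $x^\alpha$ elements up to $x$ for all large $x$, with no assumption on its distribution in intervals or progressions. The semigroup \eqref{example} shows that coprimality cannot simply be dropped. Condition (a) is also the hypothesis of the measure rigidity theorem of Einsiedler and Fish \cite{EF}.

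All of the above rests on a finite statement in which only the number of elements is assumed to be large. For $B \subset \bZ$, we write $sB$ for the $s$-fold sumset, $B^{(m)}$ for the $m$-fold product set and $b \cdot B$ for the dilate by $b$. Thus $sB^{(m)}$ consists of the sums of $s$ products of $m$ elements of $B$. We put $[x,y]_\bZ = [x,y] \cap \bZ$ and $e(t) = e^{2\pi i t}$.

\begin{theorem}
\label{finite}
For every $0<\alpha \leq 1$, there are positive integers $m$, $s$ and $N_0$ such that, whenever $N \geq N_0$ and $A \subset [1,N]_\bZ$ satisfies $|A| \geq N^\alpha$,
\begin{itemize}
\item[(i)] $s(A-A)^{(m)}$ contains $b \cdot [-N,N]_\bZ$ for some integer $b \geq 1$;
\item[(ii)] $sA^{(m)}$ contains an arithmetic progression with $N$ distinct terms.
\end{itemize}
\end{theorem}

The closest earlier results that we know of hold in a quotient or a completion of $\bZ$: in prime fields \cite{BKT, GK}, in residue rings \cite{B08, TZ}, and in $\bR$ \cite{EM, B10, OSS}. Roughly speaking, they control the last digits or the leading digits of a sum of products. To represent a given integer exactly, one must control all the digits in between as well, and this is what Theorem \ref{finite} supplies. The plan of its proof, namely a projection theorem followed by clearing denominators, is borrowed from Edgar and Miller \cite{EM}. The device of taking the first integer which is not a ratio of differences comes from the prime field case; see \cite{GK}.

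The argument is arranged as follows.
\begin{itemize}
\item Section \ref{sec:main} derives Theorem \ref{main} from Theorem \ref{finite} and a statement about residues modulo $b$.
\item Sections \ref{sec:ratio} and \ref{sec:proj} give an elementary proof of Theorem \ref{finite}.
\item Section \ref{sec:mod} obtains the statement about residues from a theorem of Bourgain \cite{B08}.
\item Sections \ref{sec:char} and \ref{sec:waring} contain the two applications. The second one also uses a Fourier decay theorem from \cite{B10}.
\end{itemize}

\section{Proof of Theorem \ref{main}}
\label{sec:main}

The step $b$ in Theorem \ref{finite} depends on $N$ and may be much larger than $N$. The next proposition, proved in Section \ref{sec:mod}, lets us replace it by a fixed integer.

\begin{proposition}
\label{residues}
For all $0<\gamma \leq 1$ and $C \geq 1$, there are positive integers $m = m(\gamma)$, $s = s(\gamma)$ and $k = k(\gamma,C)$ with the following property. Let $b \geq 1$, and let $\mu$ be a probability measure on a finite set $A \subset \bZ$ such that
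\[
\mu(a+q\bZ) \leq Cq^{-\gamma}, \quad \textrm{for all $a \in \bZ$ and all $q \mid b$}.
\]
Then $sA^{(m)} + b \cdot \bZ$ contains a coset of $k \cdot \bZ$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} using Theorem \ref{finite} and Proposition \ref{residues}]
Take a large $N$ for which a measure $\mu$ as in \eqref{spread} exists. After a translation, its support $A$ lies in $[1,N]_\bZ$, and $D := A-A$ is contained in $E-E$. The case $q = N$ of \eqref{spread} shows that every atom has mass at most $CN^{-\alpha}$, so $|A| \geq N^{\alpha/2}$. By Theorem \ref{finite}, there are $m_1, s_1$, depending only on $\alpha$, and $b \geq 1$ with
\begin{equation}
\label{ap}
b \cdot [-N,N]_\bZ \subset s_1 D^{(m_1)}.
\end{equation}
In particular $bN \leq s_1N^{m_1}$, and so $b \leq N^{m_1}$.

Put $\gamma = \alpha/m_1$. Then $\mu(a+q\bZ) \leq Cq^{-\gamma}$ for every $q \mid b$. For $q \leq N$ this follows from \eqref{spread}, and for $q > N$ the class contains at most one atom. The same bound holds for the law of the difference of two independent samples of $\mu$, which is a measure on $D$. Let $m_2, s_2$ and $k$ be given by Proposition \ref{residues}. Taking the difference set of the resulting coset and using $D = -D$, we get
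\[
k \cdot \bZ \subset 2s_2 D^{(m_2)} + b \cdot \bZ.
\]

Let $n \in k \cdot \bZ$ with $|n| \leq N$, and write $n = r + bz$ with $r \in 2s_2D^{(m_2)}$. Then $|z| \leq N + 2s_2N^{m_2} \leq N^{m_2+1}$. The largest element $t$ of $D$ satisfies $N^{\alpha/3} \leq t \leq N$. Fix an integer $J > 3(m_2+1)/\alpha$ and expand $|z|$ in base $t$. This gives
\[
n = r + \sum_{j=0}^{J-1} (bz_j)\, t^j, \quad \textrm{with $z_j \in [-N,N]_\bZ$}.
\]
By \eqref{ap}, we have $n \in R_s(E-E)$ with $s = 2s_2 + Js_1 + m_1 + m_2 + J$. Neither $s$ nor $k$ depends on $N$, and $N$ can be taken arbitrarily large.
\end{proof}

\section{Ratio sets and the proof of Theorem \ref{finite}}
\label{sec:ratio}

In this section and the next, $A \subset [1,N]_\bZ$ satisfies $|A| \geq N^\alpha$, the integer $N$ is large in terms of $\alpha$, and $D = A-A$. We first allow multipliers which are unrelated to $A$.

\begin{proposition}
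\label{projection}
There is $r = r(\alpha)$ such that
\[
g \cdot [-N,N]_\bZ \subset \xi_1 \cdot D + \ldots + \xi_r \cdot D
\]
for some integers $1 \leq g \leq N$ and $\xi_1,\ldots,\xi_r \in [-N^3,N^3]_\bZ$.
\end{proposition}

Such multipliers can always be built from $D$, provided that we allow one division.

\begin{lemma}
\label{ratio}
There are $m = m(\alpha)$ and $s = s(\alpha)$ such that every $\xi \in [-N^3,N^3]_\bZ$ equals $a/b$ for some $a,b \in sD^{(m)}$ with $b \neq 0$.
\end{lemma}

\begin{proof}
We construct sets $X_j \subset \bZ$ and non-zero integers $c_j$ satisfying
\begin{gather}
\label{size}
|X_j| = |A|^{2^j}, \qquad \operatorname{diam} X_j \leq (N-1)(1+N^3)^j, \\
\label{inring}
c_j \cdot (X_j - X_j) \subset s_j D^{(2^j)},
\end{gather}
where $s_0 = 1$ and $s_{j+1} = 3s_j^2$. Start with $X_0 = A$ and $c_0 = 1$. Given $X_j$, let $Q_j$ be the set of quotients $a/b$ with $a,b \in X_j - X_j$ and $b \neq 0$. It is symmetric and contains $0$. If it contains $[0,N^3]_\bZ$, we stop.

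Otherwise, let $\xi \leq N^3$ be the least positive integer outside $Q_j$, and put $X_{j+1} = X_j + \xi \cdot X_j$. As $\xi \notin Q_j$, the map $(x,y) \mapsto x+\xi y$ is injective on $X_j \times X_j$, which gives \eqref{size}. Write $\xi - 1 = a/b$ with $a,b \in X_j-X_j$, and put $c_{j+1} = c_j^2b$. For $x,y \in X_j - X_j$, we have
\[
c_{j+1}(x+\xi y) = (c_jb)(c_jx) + (c_ja)(c_jy) + (c_jb)(c_jy),
\]
which gives \eqref{inring}.

By \eqref{size}, we have $N^{\alpha 2^j} \leq |X_j| \leq N^{4j+1}$. So the construction stops at some $j \leq j_0(\alpha)$. At that stage, \eqref{inring} expresses every $\xi \in [-N^3,N^3]_\bZ$ as a quotient of elements of $s_jD^{(2^j)}$. Multiplying numerator and denominator by a power of a non-zero element of $D$, and using $0 \in D$, we obtain the lemma with $m = 2^{j_0}$ and $s = s_{j_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} using Proposition \ref{projection}]
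Write $\xi_i = a_i/b_i$ as in Lemma \ref{ratio}. For $|n| \leq N$, choose $d_i \in D$ with $gn = \sum_i \xi_i d_i$. Then
\[
(gb_1 \cdots b_r)\, n = \sum_{i=1}^r a_i d_i \prod_{j \neq i} b_j \in rs^r D^{(mr+1)},
\]
which proves (i) with $b = g|b_1 \cdots b_r|$.

For (ii), we have to remove the minus signs. Put $\ell = \lceil 4/\alpha \rceil$. Some integer $c$ is the sum of at least $|A|^\ell/(\ell N)$ different $\ell$-tuples from $A$. Every coordinate of such a tuple lies in
\[
A' = \big\{ a \in A \, : \, c - a \in (\ell-1)A \big\}.
\]
Hence $|A'| \geq |A|(\ell N)^{-1/\ell} \geq N^{\alpha/2}$. Moreover $c \pm d \in \ell A$ for every $d \in A'-A'$. Apply (i) to $A'$, with $\alpha/2$ in place of $\alpha$, and let $m,s,b$ now denote the resulting integers. For $d_1,\ldots,d_m \in A'-A'$, we have
\[
2^{m-1}(c^m + d_1 \cdots d_m) = \sum_{\substack{\epsilon_i = \pm 1 \\ \epsilon_1 \cdots \epsilon_m = 1}} \, \prod_{i=1}^m (c + \epsilon_i d_i) \in (2^{m-1}\ell^m) A^{(m)}.
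\]
Adding $s$ such identities shows that $(s2^{m-1}\ell^m)A^{(m)}$ contains $2^{m-1}(sc^m + bn)$ for all $|n| \leq N$. Since (i) for $A'$ implies (i) for $A$ and persists when $s$ is increased, both parts hold with the same constants.
\end{proof}

\section{Random projections and the proof of Proposition \ref{projection}}
\label{sec:proj}

Proposition \ref{projection} is an arithmetic relative of Marstrand's projection theorem. As in Kaufman's proof \cite{K} of the latter, we average a Fourier transform over the projections. Since nothing is assumed about the distribution of $A$, we begin by passing to a progression in which it is well distributed.

\subsection*{Step 1: choice of a progression}
Put $\gamma = \alpha/2$. Among all progressions $P = a + g \cdot [0,L]_\bZ$ with integers $a$ and $g, L \geq 1$, choose one which maximizes $|A \cap P|/L^\gamma$, and let
\[
B = \big\{ x \in [0,L]_\bZ \, : \, a+gx \in A \big\}.
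\]
Comparison with $[1,N]_\bZ$ gives $|B| \geq N^\gamma$. By maximality, $0$ and $L$ belong to $B$, so $gL < N$.

Let $h$ be the difference of two independent uniform elements of $B$. By maximality again, for real $\ell \geq 1$, a progression with at most $\ell+1$ terms contains at most $(\ell/L)^\gamma |B|$ elements of $B$. Consequently,
\begin{align}
\label{modq}
\bP(q \mid h) &\leq q^{-\gamma}, && \textrm{for $1 \leq q \leq L$}, \\
\label{real}
\bP(|h| \leq \rho L/2) &\leq \rho^\gamma + 1/|B|, && \textrm{for $\rho > 0$}.
\end{align}
As $g \cdot (B-B) \subset D$, it suffices to find $\xi_i$ with $[-N,N]_\bZ \subset \sum_i \xi_i \cdot (B-B)$.

\subsection*{Step 2: the averaged Fourier transform}
Put $M = N^3$, and let $\xi$ be the difference of two independent uniform elements of $[1,M]_\bZ$. Define
\[
\phi(\theta) = \bE\, e(h\theta), \qquad K(\theta) = \bE\, e(\xi\theta), \qquad \Phi(\theta) = \bE\, \phi(\xi\theta) = \bE\, K(h\theta).
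\]
These functions take values in $[0,1]$, and $K(\theta) \leq (2M\|\theta\|)^{-2}$, where $\|\cdot\|$ is the distance to $\bZ$. Put
\[
\psi_q(T) = \min\big(q^{-\gamma}, 2|T|^{-\gamma/2}\big).
\]
We claim that, for every $\theta$, either $\Phi(\theta) \leq 2/|B|$, or $\theta = u/q + \beta$ with $u \in \bZ$, $1 \leq q \leq L$ and
\begin{equation}
\label{claim}
\Phi(\theta) \leq \psi_q(ML\beta) + 2/|B|.
\end{equation}

The values of $h$ with $\|h\theta\| > M^{-1/2}$ contribute at most $1/M \leq 1/|B|$ to $\Phi(\theta)$. If these include all $h$ with $1 \leq |h| \leq L$, then the first alternative holds, since $\bP(h=0) = 1/|B|$.

Otherwise, let $q \leq L$ be the least positive integer with $\|q\theta\| \leq M^{-1/2}$. Write $\theta = u/q+\beta$ with $|\beta| \leq 1/(q\sqrt{M})$. By minimality, $u$ is coprime to $q$. If $|h| \leq L$ and $q \nmid h$, then
\[
\|h\theta\| \geq \frac{1}{q} - \frac{L}{q\sqrt{M}} \geq \frac{1}{2q} > M^{-1/2},
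\]
so it remains to consider the multiples $h$ of $q$. By \eqref{modq}, they contribute at most $q^{-\gamma}$. For these $h$ we also have $\|h\theta\| = |h\beta|$. Suppose that $T = ML|\beta| \geq 1$ and put $\rho = T^{-1/2}$. Then $K(h\theta) \leq 1/T$ as soon as $|h| > \rho L/2$. By \eqref{real}, the multiples of $q$ therefore contribute at most
\[
T^{-\gamma/2} + 1/|B| + 1/T \leq 2T^{-\gamma/2} + 1/|B|.
\]
Since $\psi_q(T) = q^{-\gamma}$ for $T<1$, this proves \eqref{claim}.

\subsection*{Step 3: choice of the multipliers}
Let $r \geq 10/\gamma$ be an integer and let $N$ be large in terms of $r$. For $\psi \geq 0$, we have
\[
(\psi + 2/|B|)^r \leq 2\psi^r + (3|B|^{-1/2})^r,
\]
as one sees by comparing $\psi$ with $|B|^{-1/2}$. Let $U = \{\theta \in \bR/\bZ : \|\theta\| > 1/(8N)\}$. If $\theta \in U$ and $q = 1$ in \eqref{claim}, then $ML|\beta| > N^2/8$. Hence
\[
ML \int_U \Phi^r \leq ML\,(3|B|^{-1/2})^r + 2\int_{|T| > N^2/8} \psi_1^r + 2\sum_{q \geq 2} q \int_\bR \psi_q^r.
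\]
With $r_0 = \lceil 4/\gamma \rceil$, the function $\psi_1^{r_0}$ is integrable and $\psi_q^r \leq q^{-\gamma(r-r_0)}\psi_1^{r_0}$. So the last term decays exponentially in $r$, and we fix $r = r(\alpha)$ for which it is less than $1/(32r)$. The first two terms tend to zero as $N \to \infty$; for the first, use $ML \leq N^4$ and $|B|^{-r/2} \leq N^{-5}$. Thus $\int_U \Phi^r < 1/(16rML)$.

If $\xi_1,\ldots,\xi_r$ are independent copies of $\xi$, then $\Phi^r$ is the expectation of $F(\theta) = \prod_i \phi(\xi_i\theta)$. We may therefore fix values of $\xi_1,\ldots,\xi_r$ such that
\begin{equation}
\label{minor}
\int_U F < \frac{1}{16rML}.
\end{equation}

\subsection*{Step 4: conclusion}
Let $Z = \sum_i \xi_i h_i$, where the $h_i$ are independent copies of $h$. Then $F(\theta) = \bE\, e(Z\theta) \geq 0$. Since $|Z| \leq rML$, we have $F(\theta) \geq 1/2$ for $\|\theta\| \leq 1/(8rML)$, and so the integral of $F$ over the complement of $U$ is at least $1/(8rML)$. If $|n| \leq N$, then $\cos(2\pi n\theta) \geq 1/2$ outside $U$. By \eqref{minor},
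\[
\bP(Z = n) = \int_{\bR/\bZ} F(\theta)\cos(2\pi n\theta)\, d\theta \geq \frac{1}{16rML} - \int_U F > 0.
\]
Hence $n \in \sum_i \xi_i \cdot (B-B)$, and Proposition \ref{projection} follows. \qed

\section{Exponential sums and the proof of Proposition \ref{residues}}
\label{sec:mod}

We use Bourgain's multilinear estimate for an arbitrary modulus \cite[Theorem 2]{B08}. Only the case of sets of units is needed.

\begin{theorem}[Bourgain]
\label{bourgain}
For every $\gamma > 0$, there are $\epsilon, \tau \in (0,1)$ and $m \geq 1$ such that the following holds for all integers $q$ which are large in terms of $\gamma$. Let $y_1,\ldots,y_m$ be independent random variables, each uniformly distributed on some subset of $(\bZ/q\bZ)^\times$. Suppose that
\[
\bP(y_i \equiv c \bmod q_1) \leq q_1^{-\gamma}
\]
for all $i$, all $c$ and all divisors $q_1 > q^\epsilon$ of $q$. Then
\[
|\bE\, e(ay_1 \cdots y_m/q)| \leq q^{-\tau}, \quad \textrm{for all $a$ coprime to $q$}.
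\]
\end{theorem}

The requirement that the $y_i$ be uniform on their supports can be dropped, at the cost of changing the constants. Indeed, take the constants belonging to $\gamma/2$, and put $\eta = \epsilon\gamma/2$. The law $\nu$ of $y_i$ can be written as $\int_0^1 |B_t|\, u_t \, dt$, where $u_t$ is the uniform measure on $B_t = \{y : \nu(y) > t\}$. If $t|B_t| \geq q^{-\eta}$, then $u_t \leq q^\eta \nu$, so $u_t$ satisfies the hypothesis with exponent $\gamma/2$. The other values of $t$ have total weight at most
\[
\int_0^{q^{-2}} q \, dt + \int_{q^{-2}}^1 q^{-\eta} \, \frac{dt}{t} = q^{-1} + 2q^{-\eta}\log q.
\]
The expectation is linear in each of the $m$ laws, so we again save a power of $q$. We use the theorem in this form.

\begin{lemma}
\label{decay}
In the setting of Proposition \ref{residues}, there are $m = m(\gamma)$, $\tau' = \tau'(\gamma) > 0$ and $q_0 = q_0(\gamma,C) \geq 1$ such that independent samples $x_1,\ldots,x_m$ of $\mu$ satisfy
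\[
|\bE\, e(ax_1 \cdots x_m/q)| \leq q^{-\tau'}
\]
whenever $q \mid b$, $q > q_0$ and $a$ is coprime to $q$.
\end{lemma}

\begin{proof}
Let $\epsilon,\tau,m$ be the constants for the exponent $\gamma/2$, and put $\eta = \epsilon\gamma/(8m)$. We may assume that $C \leq q^\eta$. Call a divisor $d$ of $q$ \emph{frequent} if $\bP(\gcd(x_1,q) = d) \geq q^{-\eta}$. As $q$ has $q^{o(1)}$ divisors, the others have total probability at most $q^{-\eta/2}$. A frequent divisor satisfies $q^{-\eta} \leq Cd^{-\gamma}$, and hence $d \leq q^{1/(4m)}$.

Condition on $\gcd(x_i,q) = d_i$ for all $i$, where the $d_i$ are frequent. Put
\[
y_i = x_i/d_i \quad \textrm{and} \quad q' = q/\gcd(q,d_1 \cdots d_m) \geq q^{1/2}.
\]
Since $q'$ divides $q/d_i$, each $y_i$ is a unit modulo $q'$. Also $ax_1 \cdots x_m/q = a'y_1 \cdots y_m/q'$ with $a'$ coprime to $q'$. If $q_1 > (q')^\epsilon$ divides $q'$, then the conditional probability that $y_i \equiv c \bmod q_1$ is at most
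\[
q^\eta \mu(d_ic + q_1\bZ) \leq q^{2\eta}q_1^{-\gamma} \leq q_1^{-\gamma/2}.
\]
So the conditional expectation has modulus at most $q^{-\tau/2}$. Altogether we get the bound $q^{-\tau/2} + mq^{-\eta/2}$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{residues}]
Put $s = \lceil 3/\tau' \rceil$, $k = q_0!$ and $k' = \gcd(k,b)$. Let $Z$ be a sum of $s$ independent copies of $x_1 \cdots x_m$. For every integer $n$,
\[
b\, \bP(Z \equiv n \bmod b) = \sum_{q \mid b} \ \sum_{a \in (\bZ/q\bZ)^\times} \big(\bE\, e(ax_1 \cdots x_m/q)\big)^s e(-an/q).
\]
The terms with $q \mid k'$ add up to $k'\,\bP(Z \equiv n \bmod k')$. This is at least $1$ for all $n$ in a suitable class modulo $k'$. Every other divisor $q$ of $b$ exceeds $q_0$, so by Lemma \ref{decay} the remaining terms have total modulus at most $\sum_{q > q_0} q^{-2} < 1$. Thus the whole class modulo $k'$ lies in $sA^{(m)} + b \cdot \bZ$.
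\end{proof}

\section{Weighted graphs and the proof of Theorem \ref{charpol}}
\label{sec:char}

To prescribe many coefficients with few extra rows and columns, we need one list of multipliers which serves all the coefficients at once.

\begin{lemma}
\label{linear}
Let $E$ be $(\alpha,C)$-spread. There are $\ell = \ell(\alpha)$ and $k_1 \geq 1$ such that, for infinitely many $N$, one can find integers $\zeta_1,\ldots,\zeta_\ell$ with
\[
(k_1 \cdot \bZ) \cap [-N,N] \subset \zeta_1 \cdot (E-E) + \ldots + \zeta_\ell \cdot (E-E).
\]
\end{lemma}

\begin{proof}
Take $N$, $\mu$ and $A$ as in Section \ref{sec:main}, and let $g,\xi_1,\ldots,\xi_r$ be given by Proposition \ref{projection} with exponent $\alpha/2$. Put $p = \lceil 3/\alpha \rceil$, $q_0 = \lceil C^p \rceil$ and $k_1 = q_0!$. Let $h_1,\ldots,h_p$ be independent, each the difference of two independent samples of $\mu$, and put $\phi(\theta) = \bE\, e(h_1\theta) \geq 0$. For integers $\eta_1,\ldots,\eta_p$,
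\[
g\, \bP\Big( \sum_i \eta_i h_i \equiv n \bmod g \Big) = \sum_{q \mid g} \ \sum_{a \in (\bZ/q\bZ)^\times} e(-an/q) \prod_{i=1}^p \phi(\eta_i a/q).
\]
The average of $\phi(\eta a/q)$ over $\eta \in [1,g]_\bZ$ is $\bP(q \mid h_1) \leq Cq^{-\alpha}$. Hence we can choose $\eta_i \in [1,g]_\bZ$ so that the terms with $q > q_0$ have total modulus at most $C^p\sum_{q > q_0} q^{-2} < 1$. If $k_1 \mid n$, then the other terms are non-negative, and the term $q=1$ equals $1$.

Every multiple $n$ of $k_1$ with $|n| \leq N$ is therefore of the form $\sum_i \eta_i d_i + gz$, where $d_i \in A-A$ and $|z| \leq (p+1)N < N^2$. Write $z = z_0 + Nz_1$ with $z_0,z_1 \in [-N,N]_\bZ$ and apply Proposition \ref{projection} to $gz_0$ and $gz_1$. The multipliers $\eta_i$, $\xi_i$ and $N\xi_i$ have the required property.
\end{proof}

We now encode sums of products by cycles in a weighted graph, in the manner of Valiant \cite{V}.

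\begin{proof}[Proof of Theorem \ref{charpol} using Theorem \ref{main}]
Fix a positive $u \in E-E$, and put $D = \{ x \in \bZ : ux \in E-E\}$. This set is symmetric and contains $0$ and $1$. Some class $c + u\bZ$ has mass at least $1/u$ for infinitely many of the measures in \eqref{spread}. Then $E' = \{x : c+ux \in E\}$ is $(\alpha,uC)$-spread and $E'-E' \subset D$.

By Theorem \ref{main}, we have $k_0 \cdot \bZ \subset sD^{(s)}$ for some $k_0 \geq 1$ and $s = s(\alpha)$. Apply Lemma \ref{linear} to $E'$ and write each $k_0\zeta_i$ as a sum of $s$ products. With $r = \ell s$ and $k_2 = k_0k_1$, we conclude that for every finite set $\Omega \subset k_2 \cdot \bZ$ there are $\pi_1,\ldots,\pi_r \in D^{(s)}$ such that
\begin{equation}
\label{shared}
\Omega \subset \pi_1 \cdot D + \ldots + \pi_r \cdot D.
\end{equation}

Put $w = rs+1$, let $d \geq 2w$ and put $n = d-rs$. Consider a directed graph on the $d$ vertices $v_j$ and $y_{i,t}$, where $1 \leq j \leq n$, $1 \leq i \leq r$ and $1 \leq t \leq s$, with the following edges:
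\begin{itemize}
\item the path $v_1 \to v_2 \to \ldots \to v_n$, with all weights equal to $1$;
\item for each $i$, the path $y_{i,1} \to \ldots \to y_{i,s} \to v_1$, whose $s$ weights lie in $D$ and have product $\pi_i$;
\item for each $i$ and $j$, an edge $v_j \to y_{i,1}$ of weight $x_{ij} \in D$.
\end{itemize}
Its weighted adjacency matrix $G$ has entries in $D$. All cycles pass through $v_1$, so no two are disjoint, and the expansion of the determinant gives
\[
\det(XI - G) = X^d - \sum_{j=1}^n \Big( \sum_{i=1}^r \pi_i x_{ij} \Big) X^{d-s-j}.
\]
The exponents $d-s-j$ include all of $w,\ldots,d-w$. By \eqref{shared}, the $n$ inner sums can be given arbitrary values in $k_2 \cdot \bZ$. The matrix $uG$ has entries in $E-E$, and passing from $G$ to $uG$ multiplies the coefficient of $X^{d-t}$ by $u^t$. The first assertion follows, with $k = uk_2$.

Finally, let $G'$ be obtained from $I-G$ by changing the diagonal entry at $v_1$ from $1$ to $0$. Deleting $v_1$ leaves an acyclic graph, so the corresponding cofactor is $1$, and $\det G' = -\sum_{i,j} \pi_i x_{ij}$. Thus $uG'$ has entries in $E-E$, and its determinant can be any multiple of $u^dk_2$.
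\end{proof}

\section{Multiplicative semigroups and the proof of Theorem \ref{waring}}
\label{sec:waring}

If (b) holds, then $(|S \cap [1,x]|+1)^h \geq x$, which gives (a). For the converse, assume (a) with $\alpha \leq 1$. Let $P_h$ be the set of sums of at most $h$ elements of $S$, and fix $g \in S$ with $g > 1$. In this section, constants may depend on $S$.

Theorem \ref{finite}(ii) will provide a long progression in some $P_h$. To reach it from a given integer, we must correct both the residue class and the size. Each correction requires one proposition.

\begin{proposition}
\label{Smod}
There is $C$ such that, for every $b \geq 1$, some probability measure $\mu$ on $S \cap [1,Cb^2]$ satisfies $\mu(a+q\bZ) \leq Cq^{-\alpha/16}$ for all $a$ and all $q \leq b$.
\end{proposition}

\begin{proposition}
\label{Sreal}
There are $\delta \in (0,1)$ and $h$ such that every large real number $y$ is within $y^{1-\delta}$ of an element of $P_h$.
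\end{proposition}

\begin{proof}[Proof of Theorem \ref{waring} using Propositions \ref{Smod} and \ref{Sreal}]
Let $N$ be a large power of $g$. Theorem \ref{finite}(ii), applied to $S \cap [1,N]$, gives
\[
c + b \cdot [0,N-1]_\bZ \subset P_s, \quad \textrm{with $1 \leq b,c \leq sN^m$}.
\]
Apply Proposition \ref{residues} to the measure in Proposition \ref{Smod}. We may add fewer than $k$ copies of $1 \in S$ to move between the cosets of $k \cdot \bZ$. Hence there is an integer $K$, independent of $N$, such that $c \leq N^K$ and every class modulo $b$ meets $P_K \cap [0,N^K]$.

Fix an integer $J > K$ with $J/(J+K) > 1-\delta$, and put
\[
c' = c(1+N+\ldots+N^{J-1}) \leq N^{J+K}.
\]
Since $N \in S$, expansion in base $N$ shows that
\begin{equation}
\label{long}
c' + b \cdot [0,N^J-1]_\bZ \subset P_{Js}.
\end{equation}

Given a large integer $n$, let $N$ be the largest power of $g$ with $N^{J+K} \leq n/8$. The number $y = n - c' - N^K - n^{1-\delta}$ lies in $[n/2,n]$. By Proposition \ref{Sreal}, there is $p \in P_h$ with
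\[
N^K \leq n - c' - p \leq N^K + 2n^{1-\delta}.
\]
Choose $p' \in P_K \cap [0,N^K]$ congruent to $n-c'-p$ modulo $b$. Then $n = p + p' + c' + bz$ for an integer $z$ with $0 \leq z \leq N^K + 2n^{1-\delta}$. As $J > K$ and $N^J \gg n^{J/(J+K)}$, we have $z < N^J$. By \eqref{long}, $n \in P_{h+K+Js}$. The finitely many remaining $n$ are sums of boundedly many ones.
\end{proof}

Both propositions are proved by multiplying independent random elements of $S$, one from each of the scales $x_j = 2^{2^j}$, $j \geq j_0$. Here $j_0$ is a large constant. Note that $x_{j+1} = x_j^2$ and $\prod_{j \leq J} x_j \leq x_J^2$.

\begin{proof}[Proof of Proposition \ref{Smod}]
Let $S_j \subset S$ be generated by those generators which have no prime factor $p \leq 2^{j/2}$. By coprimality, at most $2^{j/2}$ generators are omitted. They have at most $(1+2^j)^{2^{j/2}} = x_j^{o(1)}$ products up to $x_j$. Hence $|S_j \cap [1,x_j]| \geq x_j^{3\alpha/4}$.

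Let the $n_j \in S_j \cap [1,x_j]$ be independent, with $\bP(n_j = n)$ proportional to $n^{-\alpha/2}$. The normalizing sum is at least $x_j^{\alpha/4}$, so
\begin{equation}
\label{atom}
\bP(n_j = n) \leq x_j^{-\alpha/4}, \quad \textrm{for all $n$}.
\end{equation}
Since the generators are pairwise coprime, the set of multiples of a given $d$ in $S_j$ is either empty or equal to $d^* \cdot S_j$ for some multiple $d^*$ of $d$. Therefore $\bP(d \mid n_j) \leq d^{-\alpha/2}$, and this probability vanishes if $d$ has a prime factor $p \leq 2^{j/2}$.

Let $J \geq j_0$ be minimal with $x_J^2 \geq b$, and let $\mu$ be the law of $n_{j_0} \cdots n_J$. This product is at most $x_J^2 \ll b^2$. Fix $q \leq b$; we may assume that $q \geq x_{j_0}^2$. Put $W = \prod_j \gcd(n_j,q)$. Then
\[
\bE\, W^{\alpha/4} \leq \prod_j \sum_{d \mid q} d^{\alpha/4}\, \bP(d \mid n_j) \leq \prod_{p \mid q} (1-p^{-\alpha/4})^{-2\log_2 p},
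\]
because a prime $p$ contributes only when $j < 2\log_2 p$. The factors on the right are bounded uniformly in $p$, so the product is $q^{o(1)}$. By Markov's inequality, $\bP(W > \sqrt{q}) \ll q^{-\alpha/16}$.

Choose $j_0 \leq j \leq J$ with $x_j \leq \sqrt{q} < x_j^2$, and condition on $w = \prod_{i \neq j} n_i$. We have $\gcd(w,q) \leq W$. If $\gcd(w,q) \leq \sqrt{q}$, then the congruence $wn_j \equiv a \bmod q$ has at most one solution $n_j \in [1,x_j]$. By \eqref{atom}, that solution has probability at most $q^{-\alpha/16}$. Thus $\mu(a+q\bZ) \ll q^{-\alpha/16}$.
\end{proof}

For the second proposition we use the following theorem of Bourgain \cite{B10}. It is contained in the main result of Orponen, de Saxc\'e and Shmerkin \cite{OSS}, who also note its consequence for intervals in sums of products.

\begin{theorem}[Bourgain]
\label{bourgainreal}
Let $\kappa_1,\kappa_2,\ldots$ be independent copies of a random variable $\kappa \in [1,2]$. Suppose that, for some $\beta>0$, we have $\bP(\kappa \in I) \ll |I|^\beta$ for all intervals $I$. Then there are $m \geq 1$ and $\tau>0$ such that $|\bE\, e(t\kappa_1 \cdots \kappa_m)| \ll |t|^{-\tau}$ for all real $t \neq 0$.
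\end{theorem}

\begin{proof}[Proof of Proposition \ref{Sreal}]
The interval $[1,x_j]$ is covered by $O(x_j^{\alpha/4}\log x_j)$ intervals of the form $[y,y(1+x_j^{-\alpha/4})]$. So there is a set $T_j \subset S \cap [1,x_j]$, with least element $y_j$, such that
\[
|T_j| \geq x_j^{\alpha/2} \quad \textrm{and} \quad T_j \subset \big[y_j, y_j(1+x_j^{-\alpha/4})\big].
\]
The products $\kappa = \prod_{j \geq j_0} t_j/y_j$ with $t_j \in T_j$ form a compact set $V \subset [1,2]$.

Choose the $t_j$ independently and uniformly. Let $I \subset [1,2]$ be an interval with $x_{j+1}^{-1} \leq |I| < x_j^{-1}$. Distinct values of $\log t_j$ differ by at least $1/x_j$. So, once the other factors are fixed, at most one value of $t_j$ puts $\kappa$ in $I$. Hence $\bP(\kappa \in I) \leq x_j^{-\alpha/2} \leq |I|^{\alpha/4}$.

By Theorem \ref{bourgainreal}, a sum of $s > 1/\tau$ independent copies of $\kappa_1 \cdots \kappa_m$ has an integrable Fourier transform, and thus a continuous density. The compact set $sV^{(m)}$ therefore contains an interval $H = [v,v(1+1/h_0)]$, where $v>0$ and $h_0$ is a positive integer.

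Put $Y_J = \prod_{j \leq J} y_j \leq x_J^2$. Truncating the infinite product shows that every point of $V$ is within $O(x_J^{-\alpha/2})$ of a number $n/Y_J$ with $n \in S$. Consequently, for every $v' \in H$, there is $p \in P_s$ with
\begin{equation}
\label{approx}
|p - Y_J^m v'| \ll Y_J^m x_J^{-\alpha/2}.
\end{equation}

Given a large $y$, let $J$ be maximal with $h_0vx_J^{2m} \leq y$, so that $x_J \gg y^{1/(4m)}$. Choose $i \geq 0$ such that $y/(g^ivY_J^m)$ lies in $[h_0,gh_0)$, and let $h_1$ be the integer part of this number. Then $y = h_1g^iY_J^mv'$ for some $v' \in H$. With $p$ as in \eqref{approx}, the integer $h_1g^ip$ belongs to $P_{gh_0s}$ and differs from $y$ by $O(y^{1-\alpha/(8m)})$. Any positive $\delta < \alpha/(8m)$ will do.
\end{proof}

\end{document}
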